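# Two ways to melt a Bose-Fermi solid in a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give rigorous results on the crystalline phases of the one-dimensional extended Bose-Fermi Hubbard model, with no cutoff on the boson number. Below a tunneling $J$ that is independent of the system size, we prove that the Bose-Fermi solid exists. Its long-range order also persists, with one species exactly at half filling, while the other species is depleted from half filling to zero. We then locate all three edges of the dipolar solid to order $J^2$. At one edge vacancies enter and the crystal survives. At the other two, solitons enter, and in the limit of weak tunneling the order drops discontinuously. The kind of defect, rather than the statistics of the dipolar species, decides how the solid melts. The proof of order uses neither a spectral gap nor reflection positivity.

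---

Dipolar mixtures in optical lattices can crystallize, and they can lose their rigidity one component at a time. Wang, Wang and Das Sarma [1] found numerically a Bose-Fermi solid (BFS) of alternating bosons and fermions in one dimension (1D). They reported that it melts through a density wave Mott state (DW-BFM) or, when the fermions are the more dipolar species, through a compressible density wave liquid (DW-BFL). They left the nature of the latter transition open. Later work on related mixtures is also numerical [2], as are the studies of 1D supersolids and of the competition between solitons and point defects [3].

Existing rigorous methods do not reach these transitions. Quantum Pirogov-Sinai theory [4] treats gapped crystals, but needs finitely many reference configurations. The Peierls theory of Yin and Lucas [5] allows gapless states, but needs classical order at positive temperature, which a short-range chain lacks.

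In this paper we prove that the solid and a compressible crystal both exist, and we determine the first stage of melting at weak tunneling. To our knowledge, neither has been established before. Space-time contours [6] and second-order effective Hamiltonians [7] are standard tools. The new ingredient is a local energy inequality, Lemma 1, which controls contours without any knowledge of the low-lying spectrum.

We use the Hamiltonian of Ref. [1], with common hopping $J>0$, common on-site repulsion $U$, and nearest-neighbor couplings $V_{ab}\ge0$. With $n_x=n_x^B+n_x^F$, it is the sum over bonds $x=(x,x+1)$ of

$$K_x=-J(b_x^\dagger b_{x+1}+f_x^\dagger f_{x+1}+{\rm h.c.}),$$

$$E_x=\tfrac12\sum_{i=x,x+1}\Big[\tfrac U2n_i(n_i-1)-\mu_Bn_i^B-\mu_Fn_i^F\Big]+\sum_{a,b=B,F}V_{ab}\,n_x^an_{x+1}^b .$$

We assume $\mu_{\max}=\max(\mu_B,\mu_F)<U$. We set $h_x=E_x-E_{\min}\ge0$, where $E_{\min}$ is the least bond energy, and $H=\sum_x(h_x+K_x)$.

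A ground state means any translation-invariant state of the infinite chain with least energy per site. Periodic states are included by averaging over translations. The densities are $\rho_a=\langle n_x^a\rangle$. Crystalline order is measured by

$$\sigma_x^a=(-1)^x\big(2\cdot\mathbf 1[n_x^a\ge1]-1\big),\qquad m_a^2=\lim_{\ell\to\infty}\Big\langle\Big(\frac1\ell\sum_{x=1}^{\ell}\sigma_x^a\Big)^2\Big\rangle .$$

By the Cauchy-Schwarz inequality, this limit is also the infimum over $\ell$. Below, $C$ and $c$ denote positive absolute constants.

At $J=0$ only six bonds compete:

$$E_{00}=0,\qquad E_{0a}=-\tfrac12\mu_a,\qquad E_{ab}=V_{ab}-\tfrac12(\mu_a+\mu_b).$$

The classical BFS is the region where $E_{BF}$ is strictly lowest. We group the bonds, irrespective of orientation, into three overlapping classes:

$$\mathcal F=\{0F,BF\},\qquad\mathcal B=\{0B,BF\},\qquad\mathcal M=\{BB,BF,FF\}.$$

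They describe a fermion crystal, a boson crystal and a Mott state. Each class allows exponentially many configurations. Define the margins

$$\gamma_{\mathcal C}=\min\Big\{\tfrac12(U-\mu_{\max}),\ \min_{ab\notin\mathcal C}E_{ab}-E_{\min}\Big\},\qquad\Gamma=\max_{\mathcal C}\gamma_{\mathcal C}.$$

**Theorem 1.** *There is an absolute constant $\theta_0>0$ with the following property. Let a class $\mathcal C$ have margin $\gamma>0$, and let $\theta=400J^2/(\gamma\Gamma)<\theta_0$. Then in every ground state:*

*(i) If $\mathcal C=\mathcal F$, then $\rho_F=\frac12$ and $\langle\sigma_x^F\sigma_{x'}^F\rangle\ge1-C\theta^{1/12}\ge\frac12$ for all $x,x'$. If $\mathcal C=\mathcal B$, the same holds for the bosons.*

*(ii) If $\mathcal C=\mathcal M$, then $\rho_B+\rho_F=1$.*

All three margins are positive in the classical BFS. At small $J$ the solid is therefore ordered and incompressible in both species. Moreover, $\gamma_{\mathcal F}$ stays positive across the line $E_{0F}=E_{BF}$, where the bosons leave, and likewise for $\gamma_{\mathcal B}$.

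To describe melting we take dipolar couplings,

$$v\equiv V_{BF}=\sqrt{V_{BB}V_{FF}},\qquad W\equiv V_{BB}+V_{FF}-2v>0,\qquad U\ge4\max(V_{BB},V_{FF}).$$

These conditions include the couplings of all three phase diagrams with a solid in Ref. [1]. Call the more dipolar species the host $a$ and the other the guest $g$, and put $V=V_{aa}$, $V'=V_{gg}$. The classical solid is

$$\mu_g>2v,\qquad 2(v-V')<\mu_a-\mu_g<2(V-v).$$

It has one *vacancy edge*, $\mu_g=2v$, and two *exchange edges*, $E_{ss}=E_{BF}$ with $s=B$ or $F$.

For the vacancy edge define

$$d_{00}=-\frac2V,\qquad d_{10}=-\frac1{V-v}-\frac1{U+V-v}-\frac1{U-2v},\qquad d_{11}=-\frac2{U+V-2v}-\frac2{U+V'-2v},$$

$$t_0=\frac1{U-2v},\qquad w_0=d_{11}-2d_{10}+d_{00},\qquad y_0=2(d_{10}-d_{00}).$$

For the exchange edges define

$$t=\frac2{U-v},\qquad\alpha=\frac1{U+V_{BB}-2v}+\frac1{U+V_{FF}-2v},\qquad y_F=4t-3\alpha,\qquad y_B=y_F+\frac4{U-V_{BB}}.$$

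**Theorem 2.** *Let $J\to0$, with the chemical potentials within $O(J^2)$ of a fixed interior point of an edge. The following hold for any choice of ground states.*

*(a) On the vacancy edge, let $\mu_g=2v+J^2(y_0+y)$ with $y$ fixed. For all small $J$, $\rho_a=\frac12$ and $m_a^2\ge\frac12$, and $m_a\to1$. The guest density tends to $0$ for $y<-2t_0$ and to $\frac12$ for $y>2t_0+2w_0$. Between these values it stays bounded away from both $0$ and $\frac12$. For non-dipolar guests $w_0=0$, the guests converge locally to a Fermi sea (a Tonks-Girardeau gas if they are bosons), and*

$$\rho_g\to\frac1{2\pi}\arccos\Big(-\frac{Uy}2\Big),\qquad|y|\le\frac2U .\tag{1}$$

*(b) On an exchange edge, let $E_{ss}-E_{BF}=J^2y$ with $y$ fixed. For all small $J$, $\rho_B+\rho_F=1$. For $y>y_s$ the state converges locally to the perfect solid. For $y<y_s$, both species obey*

$$\limsup_{J\to0}m^2\le\frac C{\sqrt{\ln(1/\xi)}},\qquad\xi=\frac WU\min\Big\{1,\sqrt{U(y_s-y)}\Big\}.\tag{2}$$

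Part (a) gives the DW-BFL, with true long-range order at nonzero $J$, for either statistics of the host. In part (b) the bound tends to zero as $y\uparrow y_s$, so the order of the limiting state jumps from one to zero at the edge. The bound also tends to zero uniformly in $y<y_s$ as $W/U\to0$. Thus a DW-BFM whose order decreases continuously from that of the solid does not occur in this limit.

We begin the proofs with a bound on the hopping. After a Jordan-Wigner transformation the fermions are hard-core bosons, and all off-diagonal elements of $H$ are nonpositive. We use auxiliary rings of even length $L$, periodic in these variables, with lowest energy $E_L$. The ground-state energy per site is $e_0=\liminf E_L/L$. Indeed, a segment of any state can be closed into a ring at bounded cost, and limits of ring ground states attain this value. A classical configuration shows that $e_0\le0$.

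Removing a particle from a multiply occupied site lowers each adjacent bond energy by at least $(U-\mu_{\max})/2\ge\Gamma$. Hence

$$\pm K_x\le J(n_x+n_{x+1})\le J(2+h_x/\Gamma).$$

Let $P$ project onto configurations with $h_{x-1},h_x,h_{x+1}<\Gamma$. Put $Q=1-P$ and $h_x^+=h_{x-1}+h_x+h_{x+1}$, so that $Q\le h_x^+/\Gamma$.

In the range of $P$ the three bonds belong to a class with margin $\Gamma$. A hop across bond $x$ then either creates a doubly occupied site or makes two particles of the crystalline species adjacent. Therefore $PK_xP=0$. Also $\|K_xP\|\le2J$ and $\pm QK_xQ\le3Jh_x^+/\Gamma$. We bound the cross term of $zK_x$ in a normalized state $\psi$ by

$$4zJ\|Q\psi\|\le\frac\Gamma{100}\|Q\psi\|^2+\frac{400z^2J^2}\Gamma .$$

This gives

$$\pm zK_x\le\tfrac1{50}h_x^++z^2\delta,\qquad\delta=\frac{400J^2}\Gamma,\qquad0\le z\le\frac\Gamma{300J}.\tag{3}$$

**Lemma 1.** *If $J\le\Gamma/300$, then for every set $A$ of bonds of an even ring,*

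$$H-E_L\ge\tfrac12\sum_{x\in A}h_x-8\delta|A|.\tag{4}$$

*Proof.* In a ground state of the infinite chain, $e_0\le0$ and (3) give $\langle h_x\rangle\le-\langle K_x\rangle\le\frac3{50}\langle h_x\rangle+\delta$. So $0\le-\langle K_x\rangle\le2\delta$.

Consider a segment with frozen end sites,

$$H_\ell=\sum_{x=0}^{\ell-1}h_x+\sum_{x=1}^{\ell-2}K_x,$$

and call its lowest eigenvalue $\epsilon_\ell$. Choose a lowest eigenvector with definite occupations at both ends. Alternate it with its mirror image, letting consecutive copies share an end site. Hopping onto or off a shared site has zero expectation, so $E_{2k\ell}\le2k\epsilon_\ell$. Letting $k\to\infty$, and comparing with an infinite-chain ground state, we obtain

$$e_0\ell\le\epsilon_\ell\le\langle H_\ell\rangle\le e_0\ell+4\delta .\tag{5}$$

Taking $k=1$ gives $E_L\le e_0L+8\delta$.

Let $D\ge0$ be the least constant for which (4) holds on this ring, for all $A$, with $D$ in place of $8\delta$. It is finite by (3). For nonempty $A$, let $A'$ and $A''$ be the sets of bonds within distance one and two of $A$.

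Deleting $h_x$ on $A$ and $K_x$ on $A'$ leaves segments with frozen ends, of total length $L-|A|$. By (5) their energy is at least $e_0(L-|A|)\ge E_L-8\delta$. Applying (3) on $A'$ gives

$$H-E_L\ge\sum_Ah_x-\tfrac3{50}\sum_{A''}h_x-11\delta|A|.$$

Since $|A''|\le5|A|$, the definition of $D$ gives $\sum_{A''}h_x\le2(H-E_L)+10D|A|$. Using $H-E_L\ge0$, we find

$$2(H-E_L)\ge\sum_Ah_x-\big(11\delta+\tfrac35D\big)|A|.$$

Thus $D\le\frac{11}2\delta+\frac3{10}D$, and $D<8\delta$. ∎

*Proof of Theorem 1.* Note that $\theta=\delta/\gamma$. Take $\theta_0\le225^{-2}$ and set

$$\tau=\frac1{\gamma\sqrt\theta},\qquad z=\theta^{-1/4}.$$

Then $\delta\tau=\sqrt\theta$, $z^2\delta\tau=1$ and $1\le z\le\Gamma/(300J)$.

Fix both particle numbers, and let $\mathcal N$ be the dimension of this sector. The trace of $e^{-\beta(H-E_L)}$ is the total mass of a positive measure $\mathbb W$ on periodic world lines. Divide time into $\beta/\tau\ge L$ slots of length $\tau$. A cell $(x,k)$ consists of bond $x$ during slot $k$. It is *good* if no hop crosses bonds $x-1,x,x+1$ during the slot and $h_x<\gamma$. Otherwise it is *bad*.

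We first show that any set $\Lambda$ of cells satisfies

$$\mathbb W(\text{all cells of }\Lambda\text{ are bad})\le\mathcal Np^{|\Lambda|},\qquad p=e^4\big(\theta^{1/12}+e^{-1/(4\sqrt\theta)}\big).\tag{6}$$

Split $\Lambda$ into cells $\Lambda_1$ that fail the first condition and cells $\Lambda_2$ that have $h_x\ge\gamma$ throughout the slot. At least $|\Lambda_1|/3$ hops occur in or beside $\Lambda_1$. Weight each such hop by $z$, and insert $\exp(\frac14\int h_x)$ in each cell of $\Lambda_2$. The measure of this splitting is then at most

$$z^{-|\Lambda_1|/3}e^{-\gamma\tau|\Lambda_2|/4}\,{\rm Tr}\prod_ke^{-\tau(H^{(k)}-E_L)},\qquad H^{(k)}=H+(z-1)\sum_{\Lambda_{1,k}'}K_x-\tfrac14\sum_{\Lambda_{2,k}}h_x .$$

Here the index $k$ selects the bonds in slot $k$. Apply (3), and then (4) with $A=\Lambda_k''$. Since $\frac3{50}+\frac14<\frac12$,

$$\tau(H^{(k)}-E_L)\ge-(40\delta+3z^2\delta)\tau|\Lambda_k|\ge-4|\Lambda_k|.$$

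The trace is therefore at most $\mathcal Ne^{4|\Lambda|}$. Summing over splittings proves (6).

Next we identify what good cells preserve. For $\mathcal C=\mathcal F,\mathcal B,\mathcal M$, let $q_x=n_x^F,\ n_x^B,\ n_x$ and $\bar q=\frac12,\frac12,1$, respectively. Every bond of the class has $q_x+q_{x+1}=2\bar q$. Extend the world lines periodically to the plane. Particle conservation defines a height $\phi_x$ with $\phi_x-\phi_{x-1}=q_x$, which changes in time only through hops across bond $x$. The two quantities

$$(-1)^x(q_x-q_{x+1}),\qquad\phi_x-\bar qx-\tfrac14(q_x-q_{x+1})\tag{7}$$

are constant in a good cell and agree in good cells that share a side. For $\mathcal F$ and $\mathcal B$ the first is $\sigma_x$.

For $1\le r\le L$, let $X_{x,r}=0$ if bonds $x$ and $x+r$ both belong to $\mathcal C$ and have equal values of (7). Otherwise let $X_{x,r}=1$. This is a function of the occupations of sites $x,\dots,x+r+1$.

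If $X_{x,r}=1$ at some time in slot $k$, no path of good cells joins $(x,k)$ to $(x+r,k)$. Group the bad cells into clusters, with diagonal contacts allowed. By planar duality [8], either an end cell is bad or a single cluster separates the two. In both cases some cell $(j,k)$ with $x\le j\le x+r$ lies in a cluster of $n\ge\min(j-x,x+r-j)$ cells. This also holds for the cluster on the torus, because one that winds has at least $L$ cells.

A given cell of such a cluster accounts for at most $\min(2r,4n)$ values of $x$. With $\lambda=1/(2r\tau)$ it follows that

$$\lambda\int_0^\beta\sum_xX_{x,r}\le\sum_{\rm clusters}f(n),\qquad f(n)=\lambda\tau n\min(2r,4n).$$

Here $f(n)\le n$, so $e^{f(n)}-1\le4\lambda\tau n^2e^n$. Expand the product of $1+(e^f-1)$ over clusters and apply (6) to each term. At most $64^n$ connected sets of $n$ cells contain a given cell, and there are $\beta L/\tau$ cells. Hence

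$${\rm Tr}\,e^{-\beta(H-E_L-\lambda\sum_xX_{x,r})}\le\mathcal Ne^{\lambda\beta L\eta},\qquad\eta=4\sum_{n\ge1}n^2(64ep)^n .$$

Choose $\theta_0$ so that $\eta\le C\theta^{1/12}\le\frac14$. Letting $\beta\to\infty$ in each sector gives the operator inequality

$$H-E_L\ge\lambda\Big(\sum_xX_{x,r}-\eta L\Big).\tag{8}$$

Now close $L$ sites of any infinite-chain ground state into a ring. Its energy exceeds $E_L$ by at most $o(L)$. At fixed $r$, (8) gives $\langle X_{0,r}\rangle\le\eta$. For $\mathcal F$ and $\mathcal B$ this implies $\langle\sigma_0\sigma_r\rangle\ge1-2\eta$ for every $r$.

Finally take $r=L$. If $\sum_xq_x\ne\bar qL$, then all $X_{x,L}=1$, and (8) places the sector strictly above $E_L$. So every ring ground state has $\sum_xq_x=\bar qL$. The hypothesis of the theorem is open in the chemical potentials and independent of $L$. The unshifted energy per site is therefore locally affine in the potential conjugate to $q$, with slope $-\bar q$. By the variational principle, every ground state has $\langle q_x\rangle=\bar q$. ∎

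We turn to melting. Near an interior point of an edge, the host's class or $\mathcal M$ has a margin bounded below. Theorem 1 therefore gives the statements of Theorem 2 that hold at nonzero $J$, and also $m_a\to1$ in (a). For the rest we must control perturbation theory in an infinite system.

At $J=0$ on the edge, the lowest states of $H_\ell$ are the strings made of the two degenerate bond types. A single hop leaves this space. Let $J^2H_\ell^{\rm eff}$ be the second-order effective Hamiltonian on it, including the $O(J^2)$ detuning.

**Lemma 2.** *Every sequence of ground states in Theorem 2 has a subsequence converging on all finite segments. The limit $\omega$ is supported on these strings, and*

$$\omega(H_\ell^{\rm eff})\le\min{\rm spec}\,H_\ell^{\rm eff}+O(1)$$

*uniformly in $\ell$. Along the subsequence, $\limsup m_a^2\le m_a^2(\omega)$ for either species.*

*Proof.* The bound $\langle h_x\rangle\le2\delta\to0$ gives compactness and the support statement. At fixed $\ell$, only finitely many finite-dimensional number sectors have low energy, by (3). Ordinary degenerate perturbation theory therefore applies. Up to an additive constant, the low-energy part of $H_\ell/J^2$ converges to $H_\ell^{\rm eff}$, and the rest of the spectrum of $H_\ell$ stays a finite distance above. By (5), $\langle H_\ell\rangle-\epsilon_\ell\le1600J^2/\Gamma$ for every $\ell$. Divide by $J^2$ and take the limit. The last claim holds because $m_a^2$ is an infimum of local expectations. ∎

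*Proof of Theorem 2(a).* The hosts fill one sublattice, and the other carries guest occupations $n_j=0,1$. Consider a host whose neighboring sites have occupations $n,n'$. Moving it onto the first site costs $Un+V-v(n+n')$. If $n=1$, moving that guest onto the host costs $U-2v+V'n'$. Summing these virtual hops and their mirror images gives $d_{nn'}$.

The only off-diagonal process carries a guest over a host, with amplitude $-t_0$. Up to a constant and boundary terms,

$$H^{\rm eff}=\sum_j\big[-t_0(c_j^\dagger c_{j+1}+{\rm h.c.})+w_0n_jn_{j+1}-yn_j\big],\tag{9}$$

where $c_j$ are Jordan-Wigner fermions. This is the XXZ chain [9], and by Lemma 2 the limit state minimizes its energy per site. The interaction is

$$w_0=\frac{2v}{V(V-v)}-\frac{2v}{(U+V-v)(U+V-2v)}+\frac{2V'}{(U-2v)(U+V'-2v)}\ge0,$$

and it vanishes for $V'=0$.

For $y<-2t_0$ the one-particle band is strictly positive, so the density is zero. For $y>-2t_0$ a sufficiently dilute Fermi sea has negative energy, so the density is positive. The particle-hole map sends $y$ to $2w_0-y$ and gives the upper threshold.

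For $w_0=0$, a minimizer must fill the momenta with $-2t_0\cos k<y$ and leave the others empty. The Fermi sea is the only such state, and (1) follows. ∎

*Proof of Theorem 2(b).* Every site is singly occupied, and no two minority particles are adjacent. We use the hard-rod mapping [10]. Label the gaps between consecutive particles of the majority species $s$ by $j=1,\dots,\ell'$. Set $n_j=0$ if gap $j$ holds a minority particle. Set $n_j=1$ if it does not, and call this a soliton. With $N=\sum_jn_j$ we have $\ell=2\ell'-N+O(1)$.

Consider a mixed bond whose majority particle borders a soliton. Both virtual hops cost $U-v$. They contribute $-t$ to the energy and move the soliton with amplitude $-t$. For any other mixed bond the costs are $U+V_{BB}-2v$ and $U+V_{FF}-2v$, which contribute $-\alpha$.

An $FF$ bond allows no hop. A $BB$ bond allows two, each with squared matrix element $2J^2$. Its contribution is $-4/(U-V_{BB})$ if its outer neighbors are alike. If they differ, the costs are $U-V_{BB}\pm(V_{BB}-v)$, and the contribution is lower by

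$$\kappa=\frac{4(V_{BB}-v)^2}{(U-V_{BB})[(U-V_{BB})^2-(V_{BB}-v)^2]} .$$

Put $\kappa=0$ for $s=F$. Up to boundary terms and a constant depending only on $\ell$, the sum of these contributions is

$$H^{\rm eff}=\sum_j\big(tT_j+I_j-\zeta n_j\big),\qquad\zeta=y_s-y,\tag{10}$$

$$T_j=\nabla_j^\dagger\nabla_j,\qquad\nabla_j=c_{j+1}-c_j,\qquad I_j=wn_jn_{j+1}-\kappa n_j(n_{j-1}-n_{j+1})^2,$$

$$w=2t-2\alpha=\frac{2W(U-3v)}{(U-v)(U+V_{BB}-2v)(U+V_{FF}-2v)} .$$

Our assumptions, together with $(V_{BB}-v)^2=V_{BB}W$, give

$$w\ge0,\qquad\kappa\le\frac2{3U}\le\frac t3,\qquad w+\kappa\le\frac{CWt}U .$$

In a translation-invariant state, $-2\kappa\langle n_0n_1\rangle\le\langle I_0\rangle\le w\langle n_0n_1\rangle$. Also $c_0c_1=c_0\nabla_0$ implies $n_0n_1\le T_0$. Thus $\langle tT_0+I_0\rangle\ge t\langle T_0\rangle/3$, and the same holds for sums over a segment up to boundary terms. For $\zeta<0$, Lemma 2 then gives $\omega(N)=O(1)$. The limit has no solitons and is the perfect solid.

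Now let $\zeta>0$. The staggered sign changes at each soliton. With $\pi_j=\prod_{i<j}(-1)^{n_i}$, the sum $\sum_jn_j\pi_j$ telescopes, so

$$\pm\sum_x\sigma_x=\sum_j(2-n_j)\pi_j+O(1)=2\sum_j\pi_j+O(1)=2\sum_j(1-n_j)\pi_j+O(1).\tag{11}$$

Decompose $\omega$ on the segment according to $N$ and the end occupations. By Lemma 2 and Markov's inequality, the sectors with mean excess energy above $\sqrt\ell$ have weight $O(\ell^{-1/2})$. One of the others therefore has squared order parameter at least $m^2(\omega)-o(1)$.

Average that sector's state over positions $j$ and let $\ell\to\infty$ along a subsequence. We obtain a translation-invariant fermion state $\varphi$, of density $\nu$, that minimizes the energy per original site,

$$\frac{\varphi(tT_0+I_0)-\zeta\nu}{2-\nu}.$$

By (11) and the Cauchy-Schwarz inequality on blocks,

$$m^2(\omega)\le4(1-\nu)^2,\qquad m^2(\omega)\le4\limsup_{r\to\infty}|\varphi(\Pi_r)|,\qquad\Pi_r=(-1)^{n_1+\dots+n_r}.\tag{12}$$

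A dilute Fermi sea has negative energy, so $\nu>0$ and $t\varphi(T_0)/3\le\zeta\nu$. The Pauli principle gives $\varphi(T_0)\ge c\nu^3$. Hence $\nu\le C\min\{1,\sqrt{U\zeta}\}$.

We next show that $\varphi$ is close to the Fermi sea with $k_F=\pi\nu$. Let $n(k)$ be its momentum distribution, $\chi(k)=\mathbf1[|k|<k_F]$, and $\varepsilon(k)=2-2\cos k$. Its excess kinetic energy is

$$Y=\int\frac{dk}{2\pi}\,|\varepsilon(k)-\varepsilon(k_F)|\,|n(k)-\chi(k)| .$$

Split $\nabla_0=\nabla_<+\nabla_>$ at $|k|=5k_F$. Then $\|\nabla_<\|^2\le C\nu^3$. For $|k|>5k_F$ we have $\varepsilon(k)\ge10\,\varepsilon(k_F)$, so $\varphi(\nabla_>^\dagger\nabla_>)\le\frac{10}9Y$. Write $c_0c_1=-\nabla_<c_0+c_0\nabla_>$ and use $(A+B)^2\le9A^2+\frac98B^2$ for the two norms. This gives

$$\varphi(n_0n_1)\le C\nu^4+\tfrac54Y .$$

The same bound holds for the Fermi sea, with $Y=0$. Comparing the energies of the two states gives $(t-\frac52\kappa)Y\le C(w+\kappa)\nu^4$. Therefore $Y\le C\xi\nu^3$.

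If $1-\nu\le\xi^{1/6}$, the first bound in (12) proves (2). Otherwise $S=\sin k_F$ satisfies $\nu/S\le\xi^{-1/6}$. Put $G=\int\frac{dk}{2\pi}|n-\chi|$. Since $|\varepsilon(k)-\varepsilon(k_F)|\ge cS\big||k|-k_F\big|$ and $|n-\chi|\le1$, we have $Y\ge cSG^2$. Thus

$$G/S\le C\xi^{1/4}.\tag{13}$$

It remains to bound $\Pi_r$, which we do with an anticommuting observable. We may assume $\xi$ is small, since $m\le1$. Let $j_0=\lceil1/S\rceil$ and $R=\xi^{-1/8}$. With all sums over $j_0\le j\le Rj_0$, define normalized modes

$$\psi_\pm=Z^{-1/2}\sum_jj^{-1/2}e^{\pm ik_Fj}c_{\pm j},\qquad Z=\sum_j\frac1j=\ln R+O(1).$$

In the Fermi sea,

$$\langle\psi_+^\dagger\psi_-\rangle=\frac1{2\pi iZ}\sum_{j,j'}\frac{1-e^{-2ik_F(j+j')}}{(j+j')\sqrt{jj'}} .$$

Comparison with an integral gives

$$\sum_{j'}\frac1{(j+j')\sqrt{j'}}\ge\frac1{\sqrt j}\Big(\pi-2\sqrt{\frac j{Rj_0}}-2\sqrt{\frac{j_0}j}\Big),$$

so the nonoscillating double sum is at least $\pi Z-C$. By Abel summation in $j'$, the oscillating sum has modulus at most $S^{-1}j_0^{-1/2}\sum_jj^{-3/2}\le3$.

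The Fourier transforms of both modes are bounded by $\sqrt{Rj_0}$. Replacing the Fermi sea by $\varphi$ therefore changes the expectation by at most $Rj_0G\le C\xi^{1/8}$, by (13). For a suitable phase $\vartheta$, the operator $O=e^{i\vartheta}\psi_+^\dagger\psi_-+{\rm h.c.}$ satisfies

$$\varphi(O)\ge1-\frac C{\ln(1/\xi)},\qquad O^2\le1 .$$

For $r\ge Rj_0$, $O$ anticommutes with $\Pi_r$. So $(AO+B\Pi_r)^2\le A^2+B^2$ for all real $A,B$, which implies $\varphi(O)^2+\varphi(\Pi_r)^2\le1$. Hence $|\varphi(\Pi_r)|\le C/\sqrt{\ln(1/\xi)}$. Together with (12) and Lemma 2, this proves (2). ∎

Before concluding, we compare with Ref. [1]. The vacancy-edge formulas are unchanged when bosons and fermions trade roles, so a solid dominated by bosons also melts into a DW-BFL. The scans of Ref. [1] keep $\mu_F=0.48U$. In their fermion-dominated cases the vacancy edge ends nearby, at $\mu_F=0.45U$. With only the bosons dipolar it lies at $\mu_F=0$. This suggests that the asymmetry reported there reflects the chosen cut. Statistics does enter the position of the exchange edges, through the Bose enhancement in $y_B-y_F$.

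Theorem 1 also bears on mixtures with nearly equal dipole moments. Midway between the exchange edges, and away from $\mu_g=2v$ and $\mu_{\max}=U$, the crystal margins are $W/2$ while $\Gamma$ remains finite as $W\to0$. The solid then exists for $J<c\sqrt{W\Gamma}$. This scale is linear in the difference of the dipole moments, although $W$ is quadratic in it.

Our results have limits. The constant $\theta_0$ is very small, so they do not cover the tunneling $J\gtrsim0.1U$ studied in Ref. [1] or its later melting stages. At fixed $J$ we have not proved superfluidity of the guests, nor excluded steps in (1) that vanish as $J\to0$. Equation (2) does not exclude a small residual order. Above an exchange edge, Theorem 1 gives long-range order at nonzero $J$ only for sufficiently large $y$; closer to $y_s$ our statement concerns the limiting state.

In summary, we have proved that the 1D extended Bose-Fermi Hubbard model has an incompressible solid, and that its crystalline order persists while the less dipolar species is removed. We have located all edges of the dipolar solid to order $J^2$. At weak tunneling, vacancies melt one species and leave the crystal intact, whereas solitons make the order collapse as soon as they enter.

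---

[1] B. Wang, D.-W. Wang, and S. Das Sarma, arXiv:1004.5129 (2010).

[2] F. Gómez-Lozada, R. Franco, and J. Silva-Valencia, arXiv:2309.05594.

[3] P. Sengupta, L. P. Pryadko, F. Alet, M. Troyer, and G. Schmid, Phys. Rev. Lett. **94**, 207202 (2005); G. G. Batrouni, F. Hébert, and R. T. Scalettar, Phys. Rev. Lett. **97**, 087209 (2006); F. Hébert *et al.*, arXiv:0808.3321; T. Mishra *et al.*, Phys. Rev. A **80**, 043614 (2009).

[4] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996); N. Datta, R. Fernández, J. Fröhlich, and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

[5] C. Yin and A. Lucas, arXiv:2603.13212 (2026).

[6] J. Ginibre, Commun. Math. Phys. **14**, 205 (1969); T. Kennedy, Commun. Math. Phys. **100**, 447 (1985). Estimate (6) plays the role of the chessboard estimate of J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

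[7] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003); L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003); L. Pollet, M. Troyer, K. Van Houcke, and S. M. A. Rombouts, Phys. Rev. Lett. **96**, 190402 (2006).

[8] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013). We use the fact that the outer boundary of a connected subset of $\mathbb Z^2$, as seen from a point outside it, is connected when diagonal contacts are allowed.

[9] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 327 (1966).

[10] F. C. Alcaraz and R. Z. Bariev, arXiv:cond-mat/9904042. The picture of melting by a dilute soliton gas is due to V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. **42**, 65 (1979).
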